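\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Wa}{\mathcal W}
\newcommand{\bW}{\mathbf W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
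\numberwithin{equation}{section}

\begin{document}
\title{The quantitative functional de Jong CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the empirical process of a vector of Hoeffding-degenerate $U$-statistics with the Gaussian process having the same covariance. The uniform error is bounded in terms of one number $\delta$, the sum of the absolute fourth cumulants at time $1$ and the squared influences. The error is $O(\delta^{1/4})$ for equal orders and $O(\delta^{1/5}\sqrt{\log(1/\delta)})$ for pairwise distinct orders, and neither exponent can be improved. It follows that the functional CLT of D\"obler, Kasprzak and Peccati holds under de Jong's original Lindeberg condition and for arbitrary orders. We also characterize tightness, which is not automatic. As an application, we obtain a functional fourth moment theorem for homogeneous sums with infinitely divisible inputs.
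\end{abstract}
\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Hoeffding's decomposition writes every integrable function of finitely many independent variables as a constant plus a sum of \emph{degenerate $U$-statistics}. De Jong \cite{dJ} proved that a normalized statistic of this kind, of fixed order, is asymptotically normal if its fourth moment tends to $3$ and its maximal influence tends to $0$. Error bounds in any finite dimension were found by D\"obler and Peccati \cite{DP17}; see \cite{D26} for recent developments.

D\"obler, Kasprzak and Peccati \cite{DKP} extended the theorem to the empirical processes of vectors of such statistics. Their result is qualitative, requires pairwise distinct orders, and assumes that the maximal influence still vanishes after multiplication by the largest kurtosis of a Hoeffding component. They left open whether this reinforcement is needed \cite[Remark 1.6(a)]{DKP}, and whether their theorem can be made quantitative \cite[Section 1.3]{DKP}.

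We answer both questions. Theorem \ref{main} gives bounds in the uniform norm, Theorem \ref{fclt} is the resulting limit theorem, and Proposition \ref{sharp} shows that the exponents $1/4$ and $1/5$ are sharp.

\subsection{Setup and main theorems}
Fix positive integers $d$ and $p_1,\dots,p_d$, not necessarily distinct. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on these integers. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix or operator.

Let $X_1,\dots,X_n$ be independent random elements. For $1\le k\le d$ let
\[
W(k)=\sum_{J\subseteq[n],\ |J|=p_k}W_J(k)\in L^4,\qquad \Var W(k)=1,
\]
be a \textbf{degenerate $U$-statistic} of order $p_k$: each $W_J(k)$ is a function of $(X_i)_{i\in J}$ whose integral over any one of these variables is zero. Define $S_j\in\R^d$ by $S_j(k)=\sum_{J\subseteq[j]}W_J(k)$. This is a martingale, with increments $\Delta_j=S_j-S_{j-1}$. Put $\Sigma_j=\Cov(\Delta_j)$, let $G_j\sim N(0,\Sigma_j)$ be independent, and set
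\[
\bW_t=S_{\lfloor nt\rfloor},\qquad \bG_t=\sum_{j\le nt}G_j,\qquad t\in[0,1].
\]
We compare processes in the Wasserstein distances of the uniform norm,
\[
\Wa_r(\mathbf X,\mathbf Y)=\inf\Big(\E\sup_t|\mathbf X_t-\mathbf Y_t|^r\Big)^{1/r},
\]
where the infimum is over all couplings. With the \emph{influences} $\Inf_i(W(k))=\sum_{J\ni i}\E W_J(k)^2$, let
\[
\varrho_k^2=\max_i\Inf_i(W(k)),\qquad
\delta=\sum_{k=1}^d\Big(\big|\E W(k)^4-3\big|+\sum_{i=1}^n\Inf_i(W(k))^2\Big).
\]
Note that $\sum_i\Inf_i(W(k))^2\le p_k\varrho_k^2$. For triangular arrays all these objects carry an index $m$, and we use the following conditions.

\begin{condition}[Convergence of covariances]\label{c1}
For every $t\in[0,1]$, the matrices $v^{(m)}(t)=\Cov(\bW^{(m)}_t)$ converge to a limit $v(t)$.
\end{condition}

\begin{condition}[De Jong's Lindeberg condition]\label{c2}
$\varrho_{m,k}\to0$ for every $k$.
\end{condition}

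\begin{condition}[Fourth moment condition]\label{c3}
$\E W^{(m)}(k)^4\to3$ for every $k$.
\end{condition}

Under Condition \ref{c1}, $\bZ$ denotes the centered Gaussian process with $\E[\bZ_s\bZ_t^T]=v(s\wedge t)$. Our first theorem is non-asymptotic and needs none of the three conditions.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item If $p_1=\dots=p_d$, in particular if $d=1$, then $\Wa_4(\bW,\bG)\lesssim\delta^{1/4}$.
\item If the $p_k$ are pairwise distinct, then $\Wa_2(\bW,\bG)\lesssim\delta^{1/5}\sqrt{\log(e+1/\delta)}$.
\item For arbitrary orders, $\Wa_4(\bW,\bG)\lesssim\delta^{1/8}+\delta^{1/4}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fclt}
Let the orders be arbitrary and assume Conditions \ref{c2} and \ref{c3}.
\begin{enumerate}[(a)]
\item Under Condition \ref{c1}, the finite-dimensional distributions of $\bW^{(m)}$ converge to those of $\bZ$, together with all mixed moments of order at most four.
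\item If moreover $v$ is continuous, then $\Wa_4(\bW^{(m)},\bZ)\to0$. In particular, $\bW^{(m)}$ converges weakly to $\bZ$ in the Skorohod and uniform topologies.
\item With or without Condition \ref{c1}, $(\bW^{(m)})$ is tight in the Skorohod topology if and only if
\begin{equation}\label{equi}
\lim_{\eta\downarrow0}\limsup_{m\to\infty}\sup_{0\le t-s\le\eta}\tr\big(v^{(m)}(t)-v^{(m)}(s)\big)=0.
\end{equation}
In that case every weak limit point is a continuous centered Gaussian process with independent increments.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{sharp}
\begin{enumerate}[(a)]
\item For $d=1$ and every order $p$, there are statistics with $\delta\to0$ and $\Wa_1(\bW,\bG)\gtrsim\delta^{1/4}$.
\item For $(p_1,p_2)=(1,2)$, there are statistics with $\delta\to0$ and $\Wa_2(\bW,\bG)\gtrsim\delta^{1/5}$.
\end{enumerate}
\end{proposition}

The continuity assumption in Theorem \ref{fclt}(b) is absent from \cite[Theorems 1.4 and 1.5]{DKP}, where continuity of the limit and tightness are stated as conclusions. (We refer to the arXiv text.) It cannot be omitted.

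\begin{example}
Let $d=p_1=1$, $n=2m^2$, let the $X_i$ be independent signs, and take $W=m^{-1/2}\sum_{m^2-m<i\le m^2}X_i$. Then $\varrho^2=1/m$, $\E W^4=3-2/m$, every nonzero component has kurtosis $1$, and $v=\1_{[1/2,1]}$. All the hypotheses of \cite{DKP} hold. However, $\bZ$ has a jump, and the sequence is not tight because \eqref{equi} fails. The tightness argument of \cite{DKP} bounds a maximum over the whole time range for each fixed starting index, whereas one needs short windows, uniformly in their position. Their convergence statement is correct for continuous $v$, by Theorem \ref{fclt}(b).
\end{example}

\begin{remark}
\begin{enumerate}[(a)]
\item It was suggested in \cite[Remark 1.6(a)]{DKP} that, under Condition \ref{c2} alone, one might have to assume convergence of the fourth moments at all times. By Theorem \ref{fclt}(a), this convergence follows from the one at $t=1$.
\item The functional bounds of \cite{DK} concern weighted $U$-statistics and involve third absolute moments and absolute values of the weights. We know of no earlier bound in the uniform norm in terms of fourth cumulants and influences.
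\item If all orders equal $1$, then $\delta\lesssim\sum_j\E|\Delta_j|^4$. For $d=1$, part (i) of Theorem \ref{main} is then Sakhanenko's inequality \cite{Sak} with exponent $4$. For $d>1$ it places no restriction on the $\Sigma_j$, while the bounds in \cite{GZ} involve a ratio of extreme eigenvalues.
\item We do not know whether the logarithm in (ii) is needed. We also do not know the best exponent when some, but not all, of the orders coincide.
\end{enumerate}
\end{remark}

\subsection{About our approach}
Like de Jong, we view $(S_j)$ as a martingale. Rates in the martingale invariance principle have been studied through Skorokhod embeddings and Yurinskii-type couplings \cite{Hae,CMU}. These routes typically lose a logarithm, or a power in dimension $d>1$. We replace them by Proposition \ref{coupling}, which bounds the coupling error by the $q$-variation of the difference between the bracket and its target. Its proof stores this difference, scale by scale, in conditionally Gaussian vectors that are resampled only when their scale is active. Preserving a prescribed conditional law along a construction is the intertwining idea of \cite{RP,DF}. The multiscale scheme is new as far as we know.

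Section \ref{U} bounds the $5$-variation of the centered conditional covariance of $(S_j)$. The starting point, Lemma \ref{fourth}, is essentially known: it combines the contraction identity of \cite{NP} with arguments from \cite{DP17,Zh}. We add randomization, as in \cite[Chapter 3]{dlPG}, and the boundedness of triangular truncation in the Schatten $4$-norm \cite{GK}. For distinct orders one term is too large. We absorb it by slightly mixing the coordinates of the Gaussian input, using a causal form of soft thresholding (Lemma \ref{smooth}).

\subsection{Application: homogeneous sums with infinitely divisible inputs}
Suppose that $W_J(k)=a_J(k)\prod_{i\in J}X_i$, where the $X_i\in L^4$ are centered with unit variance.

\begin{corollary}
If the $X_i$ are infinitely divisible, Theorem \ref{main} holds with $\delta$ replaced by $\kappa=\sum_k|\E W(k)^4-3|$ (the bounds being $0$ if $\kappa=0$). Moreover, parts (a) and (b) of Theorem \ref{fclt} hold without Condition \ref{c2}.
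\end{corollary}

\begin{proof}
Write each $X_i$ as a sum of $N$ i.i.d.\ centered variables, and list the $nN$ new variables lexicographically. Each $W(k)$ is a degenerate $U$-statistic of order $p_k$ in these variables, and its sum of squared influences is divided by $N$. The sequence $(S_j)$ is the new martingale sampled at multiples of $N$. Apply Theorem \ref{main} and let $N\to\infty$. The proofs of (a) and (b) use Conditions \ref{c2} and \ref{c3} only to obtain $\Wa_4(\bW^{(m)},\bG^{(m)})\to0$.
\end{proof}

This covers normalized Poisson inputs with arbitrary intensities, and so gives a functional counterpart of \cite{DP18} for homogeneous sums. The functional result of \cite[Theorem 1.10]{DKP} applies to Poisson inputs only when the intensities are bounded away from zero.

\section{Degenerate $U$-statistics and Hoeffding decompositions}\label{U}

In this section each $X_i$ takes finitely many values. Let $\F_J=\sigma(X_i:i\in J)$, let $\sE_i$ denote integration over $X_i$, and put $D_i=\mathrm{Id}-\sE_i$. These operators commute, and we write $\sE_B=\prod_{i\in B}\sE_i$ and $D_B=\prod_{i\in B}D_i$. The Hoeffding components $U_M=D_M\sE_{[n]\setminus M}U$ of a random variable $U$ are orthogonal, and $\sum_iD_iU=\sum_M|M|U_M$. The $q$-variation of a sequence or path $x$ is
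\[
\sV_q(x)=\sup_{t_0<t_1<\cdots}\Big(\sum_i|x_{t_i}-x_{t_{i-1}}|^q\Big)^{1/q}.
\]

Let $V=\sum_{|J|=p}V_J$ be one of the $W(k)$, and put $\tau=\sum_i\Inf_i(V)^2$. For each $i$ choose an orthonormal basis $\{e_\alpha:s(\alpha)=i\}$ of the centered functions of $X_i$. We call $s(\alpha)$ the \emph{site} of the label $\alpha$, and write $\mathcal A$ for the set of labels. For a tuple $\alpha$ of labels, $e_\alpha$ is the corresponding product. Then
\[
V=\sum_{\alpha\in\mathcal A^p}f(\alpha)e_\alpha,\qquad p!\,|f|^2=1,
\]
where $f$ is symmetric and vanishes when two sites coincide. Let $f_c$ be $f$ viewed as an $\mathcal A^c\times\mathcal A^{p-c}$ matrix.

\begin{lemma}\label{fourth}
We have $\sum_{c=1}^{p-1}|f_c^Tf_c|^2\lesssim\delta$ and $\sum_{L\ne\emptyset}\E(D_LV)^4\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $V^2=\sum_MU_M$ be the Hoeffding decomposition, and put $u=\sum_{|M|=2p}\E U_M^2$. Let $g$ be the symmetrization of $f\otimes f$, and let $\mathcal D\subseteq\mathcal A^{2p}$ be the set of tuples with a repeated site. Only products $V_JV_K$ with $J\cap K=\emptyset$ contribute to the components with $|M|=2p$, so $u=(2p)!\,|g\1_{\mathcal D^c}|^2$. Sorting the permutations of $[2p]$ by the number $c$ of elements that they move out of $[p]$ gives
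\[
(2p)!\,|g|^2=2+(p!)^2\sum_{c=1}^{p-1}\binom pc^2|f_c^Tf_c|^2.
\]
The set $\mathcal D$ is invariant under permutations. Hence
\[
|g\1_{\mathcal D}|^2\le|(f\otimes f)\1_{\mathcal D}|^2\le p^2\sum_i\Big(\sum_{s(\alpha_1)=i}f(\alpha)^2\Big)^2\le\tau,
\]
and therefore
\begin{equation}\label{top}
u\ge2+\sum_{c=1}^{p-1}|f_c^Tf_c|^2-(2p)!\,\tau.
\end{equation}
Since $\E V^4\ge1+u$, the first claim follows.

Now let $\Gamma$ be any degenerate statistic of order $p$, and let $\Gamma^{(i)}$ be obtained from it by resampling $X_i$. By Jensen's inequality and exchangeability,
\[
\E(D_i\Gamma)^4\le\E(\Gamma-\Gamma^{(i)})^4=8\E[\Gamma^3D_i\Gamma]-6\E[\Gamma^2D_i(\Gamma^2)].
\]
Summing over $i$, we get
\begin{equation}\label{exch}
\sum_i\E(D_i\Gamma)^4\le8p\,\E\Gamma^4-6\sum_M|M|\,\E\big[(\Gamma^2)_M^2\big]\le8p\,\E\Gamma^4.
\end{equation}
For $\Gamma=V$, the middle expression is at most $8p\,\E V^4-12pu\lesssim\delta$, by \eqref{top}. This settles $|L|=1$. Each $D_LV=\sum_{J\supseteq L}V_J$ is degenerate of order $p$, and it vanishes if $|L|>p$. Applying \eqref{exch} to $D_LV$ and inducting on $|L|$ finishes the proof.
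\end{proof}

Since $\Delta_j(k)=\E[D_jW(k)\mid\F_{[j]}]$, we obtain in particular
\begin{equation}\label{lyap}
\sum_j\E|\Delta_j|^4\lesssim\delta.
\end{equation}

\begin{lemma}\label{random}
Let $1\le\mu\le2\max_kp_k$. For $|M|=\mu$ and $0\le j\le n$, let $\zeta_M(j)$ be real, $\F_M$-measurable and annihilated by $\sE_i$ for all $i\in M$.
\begin{enumerate}[(a)]
\item $\E(\sum_M\zeta_M(j))^4\lesssim\E(\sum_M\zeta_M(j)^2)^2$.
\item Suppose that $\sum_M(\zeta_M(j)-\zeta_M(i))^2\le w_j-w_i$ for all $i\le j$, where $w$ is a random sequence with $w_0=0$. Then $\E\sV_5(\sum_M\zeta_M)^2\lesssim\E w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the elements of $[n]$ independently and uniformly with $\mu$ colours. Call $M$ \emph{rainbow} if it contains every colour, which has probability $\mu!/\mu^\mu$. By Jensen's inequality it suffices to fix a colouring and to treat the sum over rainbow sets.

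Given the variables of the other colours, this sum consists of independent centered terms indexed by the sites of the first colour. Symmetrization inserts independent signs $\epsilon_i$ at these sites, at the cost of a factor $2$ in the $L^2$ or $L^4$ norm of any seminorm. Repeating this for each colour, we are left with
\[
\tilde\zeta(j)=\sum_{M\text{ rainbow}}\zeta_M(j)\prod_{i\in M}\epsilon_i.
\]
Condition on everything but the signs. Bonami's inequality \cite[Chapter 9]{OD} states that $\E(\sum_Ma_M\prod_{i\in M}\epsilon_i)^4\le9^\mu(\sum_Ma_M^2)^2$. This gives (a).

For (b) we may assume $w_n>0$. Define $x(w_j/w_n)=\tilde\zeta(j)/\sqrt{w_n}$, which is consistent, and interpolate linearly on $[0,1]$. Bonami's inequality gives $\E_\epsilon|x(t)-x(s)|^4\lesssim|t-s|^2$. By Kolmogorov's criterion, the $1/5$-H\"older seminorm of $x$ has fourth moment $\lesssim1$. This seminorm dominates $\sV_5(x)$, so $\E_\epsilon\sV_5(\tilde\zeta)^2\lesssim w_n$.
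\end{proof}

Fix integers $c\ge1$ and $b\ge0$ with $b+c\le p$. Let $\mathcal K=\bigoplus_{|C|=c}L^2(\mathrm{Law}(X_C))$, where $X_C=(X_i)_{i\in C}$. For $I\subseteq[n]$, let $P_I$ be the projection onto the summands with $\max C\in I$. For disjoint sets $A,B$ with $|B|=b$ and $|A|=p-b-c$, define an $\F_{A\cup B}$-measurable vector $\phi_{A,B}\in\mathcal K$ as follows. Its $C$-coordinate is
\[
x_C\mapsto V_{A\cup B\cup C}(X_{A\cup B},x_C)
\]
if $C\cap(A\cup B)=\emptyset$ and $\max C>\max(A\cup B)$, and is zero otherwise. Here $\max\emptyset=0$. Put
\[
T_B=\sum_A\phi_{A,B}\otimes\phi_{A,B},\qquad\Lambda=\sum_B\E|T_B|^2.
\]

\begin{lemma}\label{Lambda}
If $c<p$, then $\Lambda\lesssim\delta$. If $c=p$, then $\Lambda=1$.
\end{lemma}

\begin{proof}
If $c=p$, the only vector is $\phi_{\emptyset,\emptyset}$, which is deterministic and has norm $1$. Let $c<p$. We split
\[
\Lambda=\sum_{B,A_1,A_2}\E\langle\phi_{A_1,B},\phi_{A_2,B}\rangle^2
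\]
according to the set $L=B\cup(A_1\cap A_2)$.

\textbf{Case 1:} $L\ne\emptyset$. The two vectors are conditionally independent given $\F_L$. So the term is at most $\E\big[\E[|\phi_{A_1,B}|^2\mid\F_L]\,\E[|\phi_{A_2,B}|^2\mid\F_L]\big]$. For fixed $B\subseteq L$,
\[
\sum_{A\supseteq L\setminus B}\E[|\phi_{A,B}|^2\mid\F_L]\le2^p\sum_{J\supseteq L}\E[V_J^2\mid\F_L]=2^p\,\E[(D_LV)^2\mid\F_L],
\]
because the cross terms vanish by degeneracy. By Lemma \ref{fourth}, these terms contribute $\lesssim\sum_{L\neq\emptyset}\E(D_LV)^4\lesssim\delta$.

\textbf{Case 2:} $L=\emptyset$. Then $b=0$ and $A_1\cap A_2=\emptyset$. Let $\Phi$ be the submatrix of $p!f_c$ whose rows $\beta$ and columns $\alpha$ are the tuples with increasing sites. Let
\[
\Psi_{\beta\alpha}=\Phi_{\beta\alpha}\1_{\{\max s(\beta)>\max s(\alpha)\}}.
\]
Then $\phi_{A,\emptyset}=\sum_{\alpha:\,s(\alpha)=A}e_\alpha\sum_\beta\Psi_{\beta\alpha}e_\beta$, where $e_\alpha$ is random and the $e_\beta$ are orthonormal in $\mathcal K$. As $A_1$ and $A_2$ are disjoint, the products $e_{\alpha_1}e_{\alpha_2}$ are orthonormal. So these terms contribute at most $|\Psi^T\Psi|^2$.

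We have $(\Psi^T\Psi)_{\alpha_1\alpha_2}=(\Phi^T\Psi)_{\alpha_1\alpha_2}$ whenever $\max s(\alpha_1)\le\max s(\alpha_2)$. Since $\Psi^T\Psi$ is symmetric,
\[
|\Psi^T\Psi|^2\le2|\Phi^T\Psi|^2=2\tr(\Phi\Phi^T\Psi\Psi^T)\le2|\Phi^T\Phi|\,|\Psi^T\Psi|.
\]
Schatten norms do not increase on passing to a submatrix. Hence $|\Psi^T\Psi|\le2(p!)^2|f_c^Tf_c|$, and Lemma \ref{fourth} applies.
\end{proof}

Put $Q_j=\E[\Delta_j\Delta_j^T\mid\F_{[j-1]}]$ and $\gamma_k(j)=\Var S_j(k)$.

\begin{proposition}\label{bracket}
We can write $\sum_{i\le j}(Q_i-\Sigma_i)=R_j+Y_j$, where $R_j$ and $Y_j$ are symmetric $\F_{[j-1]}$-measurable matrices, $R_0=Y_0=0$, and the following hold.
\begin{enumerate}[(a)]
\item $\E\sV_5(R)^2\lesssim\delta$, \ $\E\sV_5(Y)^2\lesssim\sqrt\delta$ \ and \ $\E\sV_1(Y)\lesssim1$.
\item $Y^{kl}=0$ if $p_k=p_l$.
\item If $p_k<p_l$, there is a deterministic nondecreasing sequence $\omega$, with $\omega_0=0$ and $\omega_n\lesssim\delta$, such that
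\[
\E(Y^{kl}_j-Y^{kl}_i)^4\lesssim(\gamma_k(j)-\gamma_k(i))^2(\omega_j-\omega_i),\qquad i\le j.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=W(k)$ and $V'=W(l)$ have orders $p\le p'$. Primes denote the objects attached to $V'$. We have $Q_j^{kl}=\sum\sE_j[V_JV'_K]$, where the sum is over $\max J=\max K=j$. Insert the identity $\mathrm{Id}=\sum_{B\sqcup C=J\cap K}D_B\sE_C$. The operator $\sE_j$ removes the terms with $j\in B$. Putting $A=J\setminus K$ and $A'=K\setminus J$, we obtain for every interval $I\subseteq[n]$
\begin{equation}\label{expand}
\sum_{j\in I}Q_j^{kl}=\sum_{b,c}\ \sum_{A,A',B\text{ pairwise disjoint}}D_B\langle\phi_{A,B},P_I\phi'_{A',B}\rangle.
\end{equation}
Each summand is a function of the variables in $M=A\cup A'\cup B$, and is annihilated by $\sE_i$ for $i\in M$. The set $M$ is empty only when $c=p=p'$, and that term is the mean $\sum_{j\in I}\Sigma_j^{kl}$. Taking $I=[j]$, we assign the term with $c=p<p'$ to $Y_j^{kl}$ and the terms with $c<p$ to $R_j^{kl}$. This gives (b).

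Fix $(b,c)$, other than the pair giving the mean. Let $\zeta_M(I)$ be the sum of the corresponding terms of \eqref{expand} with a given $M$. Expand $D_B=\sum_{B'\subseteq B}(-1)^{|B'|}\sE_{B'}$, apply Jensen's inequality, and then drop the constraint $A\cap A'=\emptyset$. For every $\lambda>0$ this gives
\begin{align*}
\sum_M\zeta_M(I)^2&\lesssim\sum_B\sum_{B'\subseteq B}\sE_{B'}\sum_{A,A'}\langle\phi_{A,B},P_I\phi'_{A',B}\rangle^2
=\sum_B\sum_{B'\subseteq B}\sE_{B'}\tr(P_IT_BP_IT'_B)\\
&\le\sum_B\sum_{B'\subseteq B}\sE_{B'}\big(\lambda|P_IT_B|^2+\lambda^{-1}|P_IT'_B|^2\big).
\end{align*}
The last expression is additive in $I$. For $I=[n]$ its expectation is $\lesssim\lambda\Lambda+\Lambda'/\lambda$. Optimizing over $\lambda$, Lemma \ref{random}(b) bounds the mean squared $5$-variation of this part by a multiple of $\sqrt{\Lambda\Lambda'}$. By Lemma \ref{Lambda}, this is $\lesssim\delta$ if $c<p$, and $\lesssim\sqrt\delta$ if $c=p<p'$.

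Finally let $c=p<p'$ and $I=(i,j]$. The vector $\phi=\phi_{\emptyset,\emptyset}$ is deterministic, $|P_I\phi|^2=\gamma_k(j)-\gamma_k(i)$, and
\[
Y_j^{kl}-Y_i^{kl}=\sum_{A'}\langle P_I\phi,\phi'_{A',\emptyset}\rangle.
\]
Lemma \ref{random}(a) yields
\[
\E(Y_j^{kl}-Y_i^{kl})^4\lesssim\E\langle P_I\phi,T'_\emptyset P_I\phi\rangle^2\le|P_I\phi|^4\,\E|P_IT'_\emptyset|^2.
\]
This is (c), with $\omega_j=\E|P_{[j]}T'_\emptyset|^2$. By orthogonality,
\[
\E(Y_j^{kl}-Y^{kl}_{j-1})^2\le|P_{\{j\}}\phi|^2\sum_{A'}\E|P_{\{j\}}\phi'_{A',\emptyset}|^2\lesssim\Sigma_j^{kk}\Sigma_j^{ll}.
\]
The Cauchy--Schwarz inequality now gives $\E\sV_1(Y)\lesssim1$.
\end{proof}

\section{Proofs}

\subsection{A coupling inequality}
Let $\mathbf B$ be a real Brownian motion on $[0,n]$ with its natural filtration, and put $\Sigma(t)=\Sigma_{\lceil t\rceil}$. In this subsection the $\Sigma_j$ may be arbitrary covariance matrices.

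\begin{proposition}\label{coupling}
Let $r\in\{1,2\}$ and $q\ge1$. Let $H$ and $K$ be predictable processes with values in $\R^d$ and $\R^{d\times d}$, such that $\int_0^n(|H|^2+|K|^2)\,dt\in L^r$. Put $M_t=\int_0^tH\,d\mathbf B$ and $F_t=\int_0^t(KK^T-HH^T)\,ds$. Then
\[
\Wa_{2r}\big((M_{\lfloor nt\rfloor})_{t\in[0,1]},\bG\big)^{2r}\lesssim q^r\,\E\sV_q(F)^r+\E\Big(\int_0^n|K-\Sigma^{1/2}|^2dt\Big)^r,
\]
with a constant depending only on $d$.
\end{proposition}

\begin{proof}
\textbf{Step 1: discretization.} Both sides are continuous in $(H,K)$ for the norm of $L^{2r}(\Omega;L^2[0,n])$. This follows from the Burkholder--Davis--Gundy (BDG) inequality and from $\sV_q\le\sV_1$. By density, we may assume that $H$ and $K$ are constant on the cells of a grid of mesh $1/\nu$, with values that are bounded functions of the earlier grid increments of $\mathbf B$.

Let $\xi_1,\dots,\xi_N$, $N=n\nu$, be the normalized increments. Let $h_j,K_j,s_j$ be the values of $H,K,\Sigma^{1/2}$ on the $j$-th cell, divided by $\sqrt\nu$. From now on $F_j=\sum_{i\le j}(K_iK_i^T-h_ih_i^T)$. We must couple an i.i.d.\ $N(0,1)$ sequence $(\xi_j)$ with an i.i.d.\ $N(0,I_d)$ sequence $(\eta_j)$ so that the partial sums of $h_j\xi_j-s_j\eta_j$ are small. Write $\G_j=\sigma(\xi_1,\dots,\xi_j)$.

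\textbf{Step 2: scales.} Fix $\varepsilon>0$ and put $y_i=2^i\varepsilon$. Let $F^0=F$. For $i\ge1$ let $F_0^i=0$ and
\[
F^i_j=\begin{cases}F_j&\text{if }|F_j-F^i_{j-1}|>y_i,\\ F^i_{j-1}&\text{otherwise.}\end{cases}
\]
Then $|F_j-F_j^i|\le y_i$. As $F$ is bounded, $F^i\equiv0$ for all large $i$. Let $\tau_0=1$, and for $i\geq1$ let $\tau_i=\inf\{j:|F_j|>y_i\}$, which is the first jump time of $F^i$. Define
\[
\sC^i_j=F^i_j-F^{i+1}_j+3y_i\1_{\{j\ge\tau_i\}}I_d,\qquad\beta_j=3\sum_{i\ge0}y_i\1_{\{j\ge\tau_i\}}.
\]
These quantities are $\G_{j-1}$-measurable. Moreover $\sC^i_j=0$ for $j<\tau_i$, and
\begin{equation}\label{accounts}
0\le\sC_j^i\le6y_iI_d,\qquad\sum_i\sC^i_j=F_j+\beta_jI_d,\qquad\beta_N\le3\varepsilon+6\sV_q(F).
\end{equation}

\textbf{Step 3: construction.} We construct $\xi_j$ and vectors $U^i_j$ recursively, starting from $U_0^i=0$, so that
\begin{equation}\label{inv}
\text{given $\G_j$, the vectors $U^i_j$, $i\ge0$, are independent with laws $N(0,\sC^i_j)$.}
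\end{equation}
Suppose this has been done up to time $j-1$. Let $\mathcal I_j=\{i:\sC^i_j\ne\sC^i_{j-1}\}$. Draw $\eta_j,\eta'_j\sim N(0,I_d)$, independent of each other and of everything constructed so far, and put
\[
\Pi_j=\sum_{i\in\mathcal I_j}U^i_{j-1}+K_j\eta_j+\sqrt{\beta_j-\beta_{j-1}}\,\eta'_j.
\]
Given $\G_{j-1}$, this vector is centered Gaussian and independent of $(U^i_{j-1})_{i\notin\mathcal I_j}$. By \eqref{accounts}, its covariance is $\sum_{i\in\mathcal I_j}\sC^i_j+h_jh_j^T$.

So $\Pi_j$ has the conditional law of $\sum_{i\in\mathcal I_j}U^i+h_j\xi$, where $U^i\sim N(0,\sC^i_j)$ and $\xi\sim N(0,1)$ are independent. Using fresh randomness, sample $((U^i_j)_{i\in\mathcal I_j},\xi_j)$ from the law of $((U^i)_{i\in\mathcal I_j},\xi)$ conditioned on this sum being $\Pi_j$. For $i\notin\mathcal I_j$ put $U^i_j=U^i_{j-1}$.

Given $\G_{j-1}$, the variables $\xi_j$ and $U^i_j$, $i\ge0$, are then independent, with laws $N(0,1)$ and $N(0,\sC^i_j)$. Thus \eqref{inv} holds at time $j$, and both $(\xi_j)$ and $(\eta_j)$ are i.i.d.\ standard Gaussian sequences. Summing the identities $\Pi_j=\sum_{i\in\mathcal I_j}U_j^i+h_j\xi_j$ gives
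\begin{equation}\label{balance}
\sum_{l\le j}(h_l\xi_l-s_l\eta_l)=\sum_{l\le j}\Big((K_l-s_l)\eta_l+\sqrt{\beta_l-\beta_{l-1}}\,\eta'_l\Big)-\sum_{i\ge0}U^i_j.
\end{equation}

\textbf{Step 4: estimates.} The first sum on the right of \eqref{balance} is a martingale with conditionally Gaussian increments. By BDG, the $2r$-th moment of its maximum is $\lesssim\E(\sum_l|K_l-s_l|^2+\beta_N)^r$. Also $\E\max_j|U^0_j|^{2r}\lesssim N\varepsilon^r$. As $\varepsilon$ is arbitrary, it remains to prove
\begin{equation}\label{chain}
\E\max_j\Big|\sum_{i\ge1}U_j^i\Big|^{2r}\lesssim q^r\,\E\sV_q(F)^r.
\end{equation}

Let $w_j$ be the $q$-variation of $F$ up to time $j$. Up to that time, $F^i$ jumps at most $(w_j/y_i)^q$ times. For $i\ge1$, the vector $U^i$ can change only when $F^i$ or $F^{i+1}$ jumps, and $U^i_j=0$ if $w_j\le y_i$. For $l\ge1$ put
\[
\mathcal T_l=\{j:y_l<w_j\le y_{l+1}\},\qquad\Omega_l=\{w_N>y_l\}.
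\]
On $\mathcal T_l$, only the indices $i\le l$ contribute to \eqref{chain}. Fix such an $i$. Let $\sigma_0$ be the first $j$ with $w_j>y_l$, and let $\sigma_1,\sigma_2,\dots$ be the subsequent times at which $\sC^i$ changes. A time that does not exist is set equal to $N$.

The values of $U^i$ on $\mathcal T_l$ are among the $U^i_{\sigma_t}$ with $t\le2\cdot2^{q(l+1-i)}$. Each $\sigma_t$ is a $(\G_j)$-stopping time, and $\Omega_l\in\G_{\sigma_t}$. By \eqref{inv} and \eqref{accounts}, the $L^{4q}$ norm of $U^i_{\sigma_t}$ under $\P(\cdot\mid\Omega_l)$ is therefore $\lesssim\sqrt{qy_i}$. Bounding a maximum of $4q$-th powers by their sum, we find under the same measure
\[
\Big\|\max_{j\in\mathcal T_l}|U^i_j|\Big\|_{4q}\lesssim2^{(l-i)/4}\sqrt{qy_i}=2^{-(l-i)/4}\sqrt{qy_l}.
\]
Sum over $i\le l$ and use $2r\le4q$. As $\mathcal T_l$ is empty off $\Omega_l$,
\[
\E\max_{j\in\mathcal T_l}\Big|\sum_{i\ge1}U^i_j\Big|^{2r}\lesssim(qy_l)^r\,\P(w_N>y_l).
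\]
Summing over $l$ proves \eqref{chain}.
\end{proof}

\subsection{A smoothing lemma}

\begin{lemma}\label{smooth}
Let $0<\delta\le1$. Let $x$ be a real process on $[0,1]$ with $x(0)=0$, whose paths are Lipschitz with a deterministic constant. Suppose that
\[
\E|x(u)-x(s)|^4\lesssim(u-s)^2\,\omega((s,u]),\qquad s\le u,
\]
for a measure $\omega$ of mass $\lesssim\delta$. Then there is a bounded process $\theta$, predictable for the filtration of $x$, such that
\[
\sup_u\Big|x(u)-\int_0^u\theta\Big|\lesssim\delta^{2/5}\quad\text{a.s.},\qquad\E\int_0^1\theta^2\lesssim\delta^{2/5}.
\]
The implied constants do not depend on the Lipschitz constant.
\end{lemma}

\begin{proof}
Put $x(u)=0$ for $u<0$. Norms are taken on $\Omega\times[0,1]$. Integrating the hypothesis gives $\|x-x(\cdot-h)\|_4\lesssim\delta^{1/4}h^{3/4}$. Hence the averages $x^h(u)=h^{-1}\int_{u-h}^ux$ satisfy
\[
\|x-x^h\|_4\lesssim\delta^{1/4}h^{3/4},\qquad\|\dot x^h\|_4\lesssim\delta^{1/4}h^{-1/4}.
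\]
Let $h_i=2^{-i}\delta^{1/5}$, $z_i=2^{-i/4}\delta^{2/5}$ and $g_i=x^{h_{i+1}}-x^{h_i}$. Choose a deterministic $i_0$ such that $\sup|x-x^{h_{i_0}}|\le\delta^{2/5}$, and define
\[
\tilde x=x^{h_0}+\sum_{i<i_0}\operatorname{sign}(g_i)(|g_i|-z_i)_+,\qquad
\theta=\dot x^{h_0}+\sum_{i<i_0}\dot g_i\1_{\{|g_i|>z_i\}}.
\]
Then $\theta$ is bounded and predictable, $\tilde x(u)=\int_0^u\theta$, and $|x-\tilde x|\le\delta^{2/5}+\sum_iz_i\lesssim\delta^{2/5}$. Finally, $\|\dot x^{h_0}\|_2\lesssim\delta^{1/5}$ and
\[
\|\dot g_i\1_{\{|g_i|>z_i\}}\|_2\le\frac{\|\dot g_i\|_4\|g_i\|_4}{z_i}\lesssim\frac{\sqrt{\delta h_i}}{z_i}=2^{-i/4}\delta^{1/5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\subsubsection{Brownian representation}
We may assume that each $X_i$ takes finitely many values. Indeed, $W(1),\dots,W(d)$ are measurable with respect to a product of countably generated sub-$\sigma$-fields. Condition on products of finite $\sigma$-fields increasing to these, and renormalize. This preserves degeneracy, and the components converge in $L^4$. Both sides of the claimed inequalities, and of \eqref{lyap}, pass to the limit.

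Realize $X_j$ as a function of $\mathbf B_j-\mathbf B_{j-1}$. By martingale representation, $S_j=\int_0^jH\,d\mathbf B$ for a predictable $\R^d$-valued process $H$. Put $\Theta_j=\int_{j-1}^jHH^Tdt$. The conditional expectation of $\Theta_j$ given the past at time $j-1$ is $Q_j$. By BDG and \eqref{lyap},
\[
\sum_j\E(\tr\Theta_j)^2\lesssim\sum_j\E|\Delta_j|^4\lesssim\delta.
\]
L\'epingle's inequality \cite{Lep} states that a square-integrable martingale $L$ satisfies $\E\sV_q(L)^2\le c_q\E|L_n-L_0|^2$ for $q>2$. Thus $L_j=\sum_{i\le j}(\Theta_i-Q_i)$ satisfies $\E\sV_5(L)^2\lesssim\delta$.

We extend sequences to $[0,n]$ by linear interpolation, which does not change $\sV_q$. Let $O_t$ be the difference between $\int_0^tHH^Tds$ and its interpolation from the integers. The path $O$ vanishes at the integers, and its total variation on $[j-1,j]$ is at most $2\tr\Theta_j$. An increment of $O$ is the sum of at most two increments within unit intervals. Therefore
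\[
\sV_5(O)^2\lesssim\Big(\sum_j(\tr\Theta_j)^5\Big)^{2/5}\le\sum_j(\tr\Theta_j)^2.
\]
With $R^*=R+L+O$, Proposition \ref{bracket} now gives
\begin{equation}\label{decomp}
\int_0^t(HH^T-\Sigma)\,ds=R^*_t+Y_t,\qquad\E\sV_5(R^*)^2\lesssim\delta.
\end{equation}

\subsubsection{Parts (i) and (iii)}
Apply Proposition \ref{coupling} with $K=\Sigma^{1/2}$, $r=2$ and $q=5$. By \eqref{decomp},
\[
\Wa_4(\bW,\bG)^4\lesssim\delta+\E\sV_5(Y)^2.
\]
The last term is always $\lesssim\sqrt\delta$, and it vanishes when the orders are equal.

\subsubsection{Part (ii)}
Doob's inequality gives $\Wa_2(\bW,\bG)\lesssim1$, so we may assume $\delta\le1$. As the orders are distinct, the matrices $\Sigma_j$ are diagonal.

Fix $k,l$ with $p_k<p_l$. The interpolated process $Y^{kl}$ is adapted, because $Y_j$ is $\F_{[j-1]}$-measurable. The bound in Proposition \ref{bracket}(c) extends to real times. Indeed, on a fraction $a$ of a unit interval its left side is multiplied by $a^4$ and its right side by $a^3$, and a general interval splits into at most three pieces. In particular, $Y^{kl}$ is constant wherever $\gamma_k$ is.

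Hence $Y^{kl}_t=x(\gamma_k(t))$ for a process $x$ on $[0,1]$. This process satisfies the hypotheses of Lemma \ref{smooth}, with the image of $d\omega$ under $\gamma_k$ as the measure. Let $\theta^{kl}$ be the resulting process, and define a predictable matrix $\Xi$ by
\[
\Xi^{lk}_t=\theta^{kl}(\gamma_k(t))\sqrt{\Sigma^{kk}(t)}\quad\text{if }p_k<p_l,\qquad\Xi^{lk}_t=0\quad\text{otherwise}.
\]
Since $\gamma_k'=\Sigma^{kk}$, we have $\E\int_0^n|\Xi|^2dt\lesssim\delta^{2/5}$. For $p_k<p_l$, the $(k,l)$ entry of the symmetric matrix
\[
\tilde Y_t=\int_0^t(\Xi\Sigma^{1/2}+\Sigma^{1/2}\Xi^T)\,ds
\]
equals $\int_0^{\gamma_k(t)}\theta^{kl}$, and the diagonal entries vanish. So $\sup_t|Y_t-\tilde Y_t|\lesssim\delta^{2/5}$ almost surely. Also $\E\sV_1(Y-\tilde Y)\lesssim1$, by Proposition \ref{bracket}(a) and the bound on $\theta^{kl}$.

Take $q=5+\log(1/\delta)$. The inequality $\sV_q(\cdot)^q\le(2\sup|\cdot|)^{q-1}\sV_1(\cdot)$ and Jensen's inequality give
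\[
\E\sV_q(Y-\tilde Y)\lesssim\delta^{(2/5)(1-1/q)}\lesssim\delta^{2/5}.
\]
Now apply Proposition \ref{coupling} with $r=1$ and $K=\Sigma^{1/2}+\Xi$. By \eqref{decomp},
\[
F_t=-R^*_t-(Y_t-\tilde Y_t)+\int_0^t\Xi\Xi^Tds.
\]
Using $\sV_q\le\sV_5$ for the first term and $\sV_q\le\sV_1$ for the last, we get $\E\sV_q(F)\lesssim\delta^{1/2}+\delta^{2/5}$. Hence $\Wa_2(\bW,\bG)^2\lesssim q\,\delta^{2/5}$. \qed

\subsection{Proof of Theorem \ref{fclt}}
Conditions \ref{c2} and \ref{c3} give $\delta_m\to0$, so $\Wa_4(\bW^{(m)},\bG^{(m)})\to0$. Under Condition \ref{c1}, the finite-dimensional marginals of $\bG^{(m)}$ converge to those of $\bZ$ in the $4$-Wasserstein distance. This proves (a).

For (b), fix $N$ and let $t_i=i/N$. By Doob's inequality,
\[
\E\sup_t|\bZ_t-\bZ_{\lfloor Nt\rfloor/N}|^4\lesssim\sum_i\big(\tr(v(t_i)-v(t_{i-1}))\big)^2\le d\max_i\tr(v(t_i)-v(t_{i-1})).
\]
The same bound holds for $\bG^{(m)}$, with $v^{(m)}$ in place of $v$. Letting $m\to\infty$ and then $N\to\infty$ gives $\Wa_4(\bG^{(m)},\bZ)\to0$, which proves (b).

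For (c), first assume \eqref{equi}. Increments of $v^{(m)}$ are nonnegative definite, hence dominated by their traces. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $v^{(m)}$ converges to a continuous limit. Part (b) then gives relative compactness, hence tightness, and identifies the limit points.

Conversely, assume tightness. By \eqref{lyap}, the largest jump of $\bW^{(m)}$ tends to $0$ in probability. By \cite[(12.9) and Theorem 13.2]{Bil}, the modulus $\sup_{|t-s|\le\eta}|\bW^{(m)}_t-\bW^{(m)}_s|$ therefore tends to $0$ in probability as $m\to\infty$ and then $\eta\to0$. It is bounded in $L^4$ by Doob's inequality, so it also tends to $0$ in $L^2$. Since $\tr(v^{(m)}(t)-v^{(m)}(s))=\E|\bW^{(m)}_t-\bW^{(m)}_s|^2$, this gives \eqref{equi}. \qed

\subsection{Proof of Proposition \ref{sharp}}
(a) Fix $a\in(0,1)$. For $1\le j\le N$ let
\[
\zeta_j=\sqrt{(1-a^2)/N}\,g_j+a\,\epsilon_{j,1}\chi_j,
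\]
where the $g_j$ are standard normal, the $\epsilon_{j,i}$ are signs, the $\chi_j$ are Bernoulli with mean $1/N$, and all are independent. Take $W=\sum_j\zeta_j\epsilon_{j,2}\cdots\epsilon_{j,p}$, with the variables $\zeta_j,\epsilon_{j,2},\dots,\epsilon_{j,p}$ listed block by block. For $N\ge3$ we have $\delta=a^4(1-3/N)+p/N$.

The nonzero increments of $\bW$ are the $\pm\zeta_j$, and those of $\bG$ are $N$ Gaussian variables of variance $1/N$. The maximum modulus of $N$ such Gaussian variables has mean at most $(3/N)^{1/4}$. Moreover, some $\chi_j$ equals $1$ with probability at least $1-e^{-1}$. In every coupling, therefore,
\[
2\,\E\sup_t|\bW_t-\bG_t|\ge\E\max_j|\Delta_j|-\E\max_j|G_j|\ge(1-e^{-1})a-2(3/N)^{1/4}.
\]
Let $a\to0$, choosing $N$ large enough for each $a$.

(b) Let $N=m^5$ and $n=(2m+2)N$, and let the $X_i$ be standard normal. Cut $[n]$ into consecutive blocks of length $N$, and let $\xi_b$ be the normalized sum over block $b$. Put
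\begin{align*}
W(1)&=(2m)^{-1/2}\sum_{b\le2m}\xi_b,\\
W(2)&=m^{-3/2}\sum_{b\le m}\xi_{2b-1}\xi_{2b}+\sqrt{\frac{1-m^{-2}}N}\sum_{i\le N}X_{2mN+2i-1}X_{2mN+2i}.
\end{align*}
The fourth cumulants are $0$ and $6m^{-5}+O(1/N)$, and the squared influences sum to $O(1/N)$. So $\delta\lesssim m^{-5}$.

Let $t^*=2mN/n$. For a real path $x$, let $\nabla_bx$ be its increment over block $b$, and put
\[
\psi(x)=2m^{-1/2}\sum_{b\le m}\nabla_{2b-1}x\,\nabla_{2b}x.
\]
Then $\bW_{t^*}(2)=\psi(\bW(1))$. On the other hand, $\bG_{t^*}(2)\sim N(0,m^{-2})$ is independent of the centered variable $\psi(\bG(1))$.

Consider any coupling, and let $\varepsilon^2=\E\sup_t|\bW_t-\bG_t|^2$. For $b\le2m$, the increments $\nabla_b\bW(1)$ and $\nabla_b\bG(1)$ have $L^2$ norm $(2m)^{-1/2}$, and their difference has $L^2$ norm at most $2\varepsilon$. By the Cauchy--Schwarz inequality, $\E|\psi(\bW(1))-\psi(\bG(1))|\le4\sqrt2\,\varepsilon$. Jensen's inequality then gives
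\[
\frac{\sqrt{2/\pi}}m=\E|\bG_{t^*}(2)|\le\E|\bG_{t^*}(2)-\psi(\bG(1))|\le(1+4\sqrt2)\,\varepsilon.
\]
Hence $\Wa_2(\bW,\bG)\gtrsim1/m\gtrsim\delta^{1/5}$. \qed

\end{document}
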